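\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main-theorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\tl}{\tilde}
\newcommand{\eps}{\epsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Geometrization by forgetting marked points]
{Geometrization of Thurston maps by forgetting marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pilgrim's conjecture: when a Thurston map is cut along
its canonical obstruction, the first return maps with hyperbolic orbifold are
unobstructed. The proof uses neither the augmented Teichm\"uller space nor
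Minsky's product theorem.

\medskip
Nous donnons une preuve courte de la conjecture de Pilgrim: lorsqu'on d\'ecoupe
une application de Thurston le long de son obstruction canonique, les
applications de premier retour d'orbifold hyperbolique sont sans obstruction.
La preuve n'utilise ni l'espace de Teichm\"uller augment\'e, ni le th\'eor\`eme
du produit de Minsky.

\medskip
\noindent MSC 37F20 (primary), 30F60
\end{abstract}
\maketitle

\subsection*{Foreword}
The theorem proved here was conjectured by Pilgrim \cite{Pil2} and has several
known proofs. Selinger \cite{Sel1} extended Thurston's pullback map to the
augmented Teichm\"uller space, identified the extension on the boundary strata,
and worked with both the Teichm\"uller and the Weil--Petersson metrics. In
\cite{Sel2} he gave a second proof in the same framework, which also treats
parabolic orbifolds. Bonnot and Yampolsky \cite{BY} took another route, through
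Fenchel--Nielsen coordinates, a regluing surgery and Minsky's product theorem
\cite{Min}. Cheng and Jiang \cite{CJ} carried the result over to sub-hyperbolic
semi-rational maps, and Jung \cite{Jung} combined Selinger's extension with
local estimates to study the convergence of the obstructed iteration.

We owe the general plan to \cite{Sel1} and \cite{BY}: on a periodic piece, the
Thurston iteration imitates the pullback by the first return map, and that
pullback contracts. Two steps are done differently. First, we pass to the piece
by \emph{forgetting marked points}, instead of pinching or cutting curves. The
complex structures to be compared then lie on the same sphere and agree outside
finitely many disks, so an elementary lemma about one disk suffices. Second, we
construct no limit surface and no fixed point. A single inequality shows that
every orbit of the small pullback map visits one and the same thick part of
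Teichm\"uller space, which an obstruction would forbid. Apart from textbook
facts, we quote only Pilgrim's results on the canonical obstruction and the
contraction estimate from the proof of Thurston's theorem. The earlier proofs
use these as well.

\section{Introduction and statement of the result}

\paragraph*{\bf Thurston maps and their obstructions.}
By a \emph{Thurston map} $(f,P)$ we mean an orientation-preserving branched
covering $f:S^2\to S^2$ of degree at least two, together with a finite set $P$
of \emph{marked points} which contains the critical values and satisfies
$f(P)\subset P$. The smallest such set is the postcritical set $P_f$. Let
$N_f(x)\in\{1,2,\dots,\infty\}$ be the least common multiple of the local
degrees of all iterates $f^n$ at the points of $f^{-n}(x)$. The orbifold of $f$
is \emph{hyperbolic} if $\sum_x(1-1/N_f(x))>2$.

A simple closed curve in $S^2\setminus P$ is \emph{non-trivial} if it has at
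least two marked points on each side. An annulus in $S^2\setminus P$ is
non-trivial if its core curve is. A \emph{multicurve} $\Gamma$ is a collection
of disjoint, pairwise non-homotopic, non-trivial curves. For
$\gamma,\delta\in\Gamma$ put
$$M_{\gamma\delta}=\sum_\alpha\frac1{\deg(f:\alpha\to\delta)},$$
where $\alpha$ runs over the components of $f^{-1}(\delta)$ homotopic to
$\gamma$ in $S^2\setminus P$. We call $\Gamma$ a \emph{Thurston obstruction} if
the matrix $M$ has spectral radius at least $1$. We do not require $\Gamma$ to
be $f$-stable; this only strengthens the Main Theorem.

\medskip
\paragraph*{\bf The canonical obstruction.}
The Teichm\"uller space $\cT_P$ consists of the complex structures $c$ on $S^2$,
up to isotopy rel $P$. The pullback map $\sigma_f:\cT_P\to\cT_P$ is given by
$\sigma_f[c]=[f^*c]$, and $\sigma_{f^n}=\sigma_f^n$. For $\tau\in\cT_P$, let
$\ell_\tau(\gamma)$ be the length of the hyperbolic geodesic of
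$(S^2\setminus P,\tau)$ homotopic to $\gamma$.

From now on $(f,P)$ is an obstructed Thurston map, $\tau_0\in\cT_P$ is
arbitrary, and $\tau_n=\sigma_f^n(\tau_0)$. The \emph{canonical obstruction}
$\Gamma_c$ is the set of non-trivial homotopy classes $\gamma$ such that
\begin{equation}\label{short}
\ell_{\tau_n}(\gamma)\to0\quad\text{as }n\to\infty.
\end{equation}

\begin{thm}[Pilgrim \cite{Pil1}]\label{pilgrim}
The set $\Gamma_c$ is an $f$-stable multicurve independent of $\tau_0$. There is
$E>0$ such that $\ell_{\tau_n}(\gamma)\ge E$ for all $n$ and all non-trivial
$\gamma\notin\Gamma_c$.
\end{thm}

\noindent
Pilgrim works with $P=P_f$ and a hyperbolic orbifold, which is the setting of
\cite{BY}. For general $(f,P)$ see \cite[\S3]{Sel2}.

\medskip
\paragraph*{\bf The decomposition.}
We recall the construction of \cite{Pil2}. Thicken the curves of $\Gamma_c$ to
disjoint annuli in $S^2\setminus P$. Removing these leaves compact spheres with
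holes $S_0(j)$. After replacing $f$ by an equivalent map in \emph{standard
form}, each $S_0(j)$ contains a component $S_1(j)$ of
$f^{-1}(\bigcup_i S_0(i))$ which is obtained from $S_0(j)$ by deleting finitely
many interior disks, each containing at most one point of $P$. The map $f$ sends
$S_1(j)$ onto some $S_0(j')$.

Fill every hole of $S_0(j)$ with a disk, called a \emph{cap}. The result is a
sphere $\tl S(j)$, marked at the points of $P\cap S_0(j)$ and at the centers of
the caps. Define $\tl f:\tl S(j)\to\tl S(j')$ to be $f$ on $S_1(j)$. Each
component of $\tl S(j)\setminus S_1(j)$ is a disk with at most one marked point.
Let $\tl f$ map it onto the appropriate cap as $z\mapsto z^q$, in topological
coordinates in which the marked points are at the origin. Then $\tl f$ sends
marked points and critical points to marked points. If $\tl S(j)$ is periodic of
period $N$, its \emph{first return map} is $F=\tl f^N:\tl S(j)\to\tl S(j)$.

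\medskip
\paragraph*{\bf Statement of the result.}

\begin{main-theorem}
Let $F:\tl S(j)\to\tl S(j)$ be a first return map in the decomposition of an
obstructed Thurston map along its canonical obstruction. If $\deg F>1$ and the
orbifold of $F$ is hyperbolic, then $F$ has no Thurston obstruction in the
marked sphere $\tl S(j)$.
\end{main-theorem}

\noindent
Thurston's theorem \cite{DH}, in its version with marked points \cite{BCT}, then
shows that $F$ is equivalent to a rational map.

\section{Preliminaries}

\subsection*{Notation}
Fix $F$ as in the Main Theorem. Write $S_0=S_0(j)$, and let $D_1,\dots,D_r$ be
the components of $S^2\setminus S_0$. Choose a point $p_i\in D_i\cap P$ for each
$i$. We use the disks $D_i$ themselves as the caps, with centers $p_i$. Thus
$\tl S(j)$ is the original sphere $S^2$ with the smaller marked set
$$Q=(P\cap S_0)\cup\{p_1,\dots,p_r\}\subset P,$$
and $(F,Q)$ is a Thurston map. We assume $|Q|\ge4$, since otherwise there are no
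non-trivial curves. Only two further features of the decomposition will be used.
\begin{itemize}
\item[(D1)] The curves $\partial D_i$ represent distinct classes of $\Gamma_c$.
Every curve of $\Gamma_c$ lies in some $D_i$, and so has at most one point of
$Q$ on one of its sides.
\item[(D2)] For every $k\ge1$, we have $F^k=f^{Nk}$ on $F^{-k}(S_0)$.
\end{itemize}
The first is clear from the construction. The second follows by induction,
because the preimage of $S_0(i')$ under $\tl f:\tl S(i)\to\tl S(i')$ is
$S_1(i)\subset S_0(i)$, where $\tl f=f$.

\subsection*{Annuli}
The flat cylinder of circumference $2\pi$ and height $L$ has modulus $L/2\pi$.
We use the following classical facts (see \cite{Hub} and \cite[\S6]{DH}). On a
hyperbolic surface, an annulus homotopic to a simple closed geodesic of length
$\ell$ has modulus at most $\pi/\ell$. By the \emph{Collar Lemma}, disjoint
simple closed geodesics of lengths $\ell_i$ are the cores of disjoint annuli of
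moduli greater than $\pi/\ell_i-1$. By the \emph{Gr\"otzsch inequality}, the
modulus of an annulus is at least the sum of the moduli of any disjoint
subannuli homotopic to it.

\subsection*{Teichm\"uller space and contraction}
The Teichm\"uller distance on $\cT_Q$ is $d([c_1],[c_2])=\inf\frac12\log K$,
taken over the $K$-quasiconformal maps $(S^2,c_1)\to(S^2,c_2)$ isotopic to the
identity rel $Q$. It is a geodesic Finsler metric. For $\mu\in\cT_Q$, let
$m(\mu)$ be the supremum of the moduli of the non-trivial annuli in
$(S^2\setminus Q,\mu)$. Since moduli are quasi-invariant,
\begin{equation}\label{lip}
m(\nu)\le e^{2d(\mu,\nu)}\,m(\mu).
\end{equation}

\begin{thm}[\cite{DH}, \cite{BCT}]\label{contraction}
The pullback map $\sigma_F:\cT_Q\to\cT_Q$ of a Thurston map $(F,Q)$ does not
increase $d$. If the orbifold of $F$ is hyperbolic, there is $k\ge1$ such that,
for every $R>0$,
$$\sup\{\|D_\mu\sigma_F^k\|\ :\ m(\mu)\le R\}<1 .$$
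\end{thm}

\noindent
The pointwise bound $\|D_\mu\sigma_F^k\|<1$ is in \cite[\S3]{DH} for $Q=P_F$,
and in \cite{BCT} for general $Q$. It is uniform because the norm descends to a
continuous function on a finite cover of the moduli space (\cite[Lemma~5.2]{DH},
\cite[\S3]{Sel2}), where $\{m\le R\}$ has relatively compact image by the Collar
Lemma and Mumford's theorem. See also \cite[Proposition~2.3]{Jung}.

\subsection*{Obstructions keep annuli long}
The next lemma is a standard argument going back to Thurston (compare \cite{DH},
\cite{Pil1}, \cite{Sel2}).

\begin{lem}\label{persist}
If $(F,Q)$ has a Thurston obstruction, then for every $R>0$ there is
$\nu\in\cT_Q$ such that $m(\sigma_F^n\nu)>R$ for all $n\ge0$.
\end{lem}

\begin{proof}
Let $\Delta$ be an obstruction, with matrix $M$. By the Perron--Frobenius
theorem there is a non-zero vector $v\ge0$ with $Mv\ge v$. Scale it so that
$v_{\gamma_0}>R$ for some $\gamma_0\in\Delta$. Call a finite family of disjoint
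annuli in $S^2\setminus Q$ \emph{heavy} if, for each $\gamma\in\Delta$, its
members homotopic to $\gamma$ have total modulus at least $v_\gamma$. Inserting
long cylinders along $\Delta$ gives a complex structure $c$ with a heavy family.

A covering of degree $q$ divides the modulus by $q$. So among the
$F$-preimages of a heavy family, those homotopic to $\gamma$ have total modulus
at least $\sum_\delta M_{\gamma\delta}v_\delta\ge v_\gamma$ in the pulled back
structure. Hence every $(F^n)^*c$ has a heavy family. Its members homotopic to
$\gamma_0$, together with the regions between them, form a non-trivial annulus
in $S^2\setminus Q$. This annulus has modulus greater than $R$ by the Gr\"otzsch
inequality. Take $\nu=[c]$.
\end{proof}

\subsection*{Changing a complex structure deep inside a disk}
It is well known that altering a complex structure in a small disk has little
effect in Teichm\"uller space; \cite{BY} use a statement of this kind, for which
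they refer to Ha\"{\i}ssinsky. We need a version which does not depend on the
ambient surface.

\begin{lem}\label{disk}
For every $K>1$ there is $R>0$ with the following property. Let $B\subset S^2$
be a closed Jordan disk, $A\subset B$ a closed annulus with outer boundary
$\partial B$, and $p\in B\setminus A$. Let $c_1,c_2$ be complex structures on
$S^2$ which agree in the interior of $A$ and give it modulus at least $R$. Then
there is a $K$-quasiconformal homeomorphism $(B,c_1)\to(B,c_2)$ which fixes $p$
and every point of $\partial B$.
\end{lem}

\begin{proof}
Identify $A$ conformally with $\{x+iy:0\le y\le L\}/2\pi\ZZ$, so that
$\partial B=\{y=0\}$ and $L\ge2\pi R$. For $l=1,2$, let
$\psi_l:(B,c_l)\to\overline\DD$ be a Riemann map with $\psi_l(p)=0$, and write
$\psi_l(x)=e^{i\theta_l(x)}$ on $\partial B$.

The function $u=-\log|\psi_l|$ is positive and harmonic for $0<y<L$, and
vanishes for $y=0$. By reflection and the Cauchy--Riemann equations,
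$$u=b_0y+\sum_{n\ne0}b_n\sinh(ny)\,e^{inx},\qquad
\theta_l'(x)=u_y(x,0)=b_0+\sum_{n\neq0}nb_ne^{inx}.$$
Since $\theta_l$ increases by $2\pi$ over a period, $b_0=1$. The Fourier
coefficients of a positive function are bounded by its mean, so
$|b_n\sinh(ny)|\le y$ for $0<y<L$. Letting $y\to L$, we obtain
$$|\theta_l'-1|\le2\sum_{n\ge1}\frac{nL}{\sinh(nL)},$$
and the right side tends to $0$ as $L\to\infty$. Thus, if $R$ is large enough in
terms of $K$, the derivative of $\varphi=\theta_2\circ\theta_1^{-1}$ lies
between $1/K$ and $K$. Then $H(\rho e^{i\theta})=\rho e^{i\varphi(\theta)}$ is a
$K$-quasiconformal homeomorphism of $\overline\DD$, and
$\psi_2^{-1}\circ H\circ\psi_1$ is the required map.
\end{proof}

\paragraph*{\bf Idea of the proof of the Main Theorem.}
Since $Q\subset P$, there is a forgetful map
$$\Pi:\cT_P\to\cT_Q,\qquad [c]\mapsto[c].$$
We apply it to the sequence $\tau_n$. The curves outside $\Gamma_c$ are never
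very short, so the image stays in a thick part $\{m\le C\}$. The curves in
$\Gamma_c$ become short, so the image, sampled at suitable times, is an orbit of
an iterate of $\sigma_F$ up to errors tending to zero. The contraction near this
sequence is definite, and it eventually outweighs the errors. So the sequence
draws every true orbit towards itself, contrary to Lemma~\ref{persist}.

\section{Proof of the Main Theorem}

Let $k$ be given by Theorem~\ref{contraction}, and set
$$G=F^k,\qquad g=f^{Nk},\qquad \mu_n=\Pi(\tau_{Nkn})\in\cT_Q .$$

\begin{lem}\label{thick}
There is $C$ such that $m(\mu_n)\le C$ for all $n$.
\end{lem}

\begin{proof}
Give $S^2$ a complex structure representing $\tau_{Nkn}$, and let $A$ be a
non-trivial annulus in $S^2\setminus Q$. As in \cite[\S7]{DH}, view $A$ as a
flat cylinder and cut it along the horizontal circles through the points of
$P\cap A$. This gives at most $|P|+1$ annuli in $S^2\setminus P$, whose moduli
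add up to $\mod A$. Each of their core curves has at least two points of $Q$ on
each side. It is therefore non-trivial in $S^2\setminus P$, and by (D1) it is
not in $\Gamma_c$. By Theorem~\ref{pilgrim}, each of these annuli has modulus at
most $\pi/E$. So $C=(|P|+1)\pi/E$ will do.
\end{proof}

\begin{prop}\label{pseudo}
The distances $\eps_n=d(\mu_{n+1},\sigma_G\mu_n)$ tend to $0$.
\end{prop}

\begin{proof}
Fix disjoint closed annuli $A_i\subset S_0\setminus P$ such that $\partial D_i$
is a boundary curve of $A_i$. The closed disks $B_i=D_i\cup A_i$ are disjoint,
and $B_i\cap Q=\{p_i\}$. Let $K>1$, and let $R$ be given by Lemma~\ref{disk}.

Let $n$ be large. By \eqref{short}, (D1) and the Collar Lemma, the surface
$(S^2\setminus P,\tau_{Nkn})$ contains disjoint closed annuli homotopic to the
$A_i$, with analytic boundaries and with moduli at least $R\deg G$. After an
isotopy rel $P$, we may represent $\tau_{Nkn}$ by a complex structure $c$ for
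which these annuli are the $A_i$ themselves. Put $c_1=g^*c$ and $c_2=G^*c$. In
$\cT_Q$ we have
$$[c_1]=\mu_{n+1},\qquad [c_2]=\sigma_G\mu_n .$$
By (D2), the structures $c_1$ and $c_2$ agree in the interior of $G^{-1}(S_0)$.

Let $B$ be a component of $G^{-1}(B_i)$. The only possible critical value of $G$
in $B_i$ is $p_i$, so $B$ is a closed disk containing exactly one preimage $p$
of $p_i$. Since $G(Q)\subset Q$, we have $B\cap Q\subset\{p\}$. The annulus
$A=B\cap G^{-1}(A_i)$ has outer boundary $\partial B$, misses $p$, and lies in
$G^{-1}(S_0)$. It covers $A_i$ with degree at most $\deg G$, so $\mod A\ge R$.
Lemma~\ref{disk} gives a $K$-quasiconformal map $(B,c_1)\to(B,c_2)$ fixing $p$
and every point of $\partial B$.

Let $h:(S^2,c_1)\to(S^2,c_2)$ be equal to this map on each of the disjoint disks
$B$, and to the identity elsewhere. Outside the disks $c_1=c_2$, and the curves
$\partial B$ are analytic, so $h$ is $K$-quasiconformal. By Alexander's trick,
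applied in each $B$ with center $p$, the map $h$ is isotopic to the identity rel
$Q$. Hence $\eps_n\le\frac12\log K$ for all large $n$.
\end{proof}

We can now finish the proof. By \eqref{lip} and Lemma~\ref{thick}, the closed
ball of radius $1$ about each $\mu_n$ lies in $\{m\le e^2C\}$. By
Theorem~\ref{contraction}, there is $s<1$ such that $\|D\sigma_G\|\le s$ on this
set.

Suppose that $(F,Q)$ has a Thurston obstruction. Lemma~\ref{persist} gives an
orbit $\nu_n=\sigma_G^n\nu$ with $m(\nu_n)>e^2C$ for all $n$. In particular,
$$a_n:=d(\mu_n,\nu_n)>1\qquad\text{for all }n.$$
Join $\mu_n$ to $\nu_n$ by a geodesic. The map $\sigma_G$ takes its initial
segment of length $1$ to a path of length at most $s$, and does not lengthen the
rest. Therefore
$$a_{n+1}\le d(\mu_{n+1},\sigma_G\mu_n)+d(\sigma_G\mu_n,\sigma_G\nu_n)
\le a_n-(1-s)+\eps_n .$$
Since $\eps_n\to0$ by Proposition~\ref{pseudo}, this forces $a_n\to-\infty$,
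which is absurd. So $(F,Q)$ has no Thurston obstruction. \qed

\begin{rem}
The same proof works in $\cT_{P_F}$ in place of $\cT_Q$, so $F$ is also
unobstructed when only its postcritical points are marked. Hyperbolicity of the
orbifold enters only through Theorem~\ref{contraction}, which holds whenever the
signature is not $(2,2,2,2)$ \cite{BCT}. The proof thus covers all such first
return maps, a generalization due to Selinger \cite{Sel2}.
\end{rem}

\end{document}
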